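\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\sm}{\setminus}

\title{Spiders, long $A$-paths and the Erd\H os-P\'osa property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph either contains $k$ disjoint $A$-paths of length at
least~$\ell$ or a set of at most $(\ell+20\ell^{2/3})(k-1)$ vertices that meets
all such paths. The bound is asymptotically optimal as $\ell\to\infty$,
uniformly in~$k$. It improves the bound $4k\ell$ of Bruhn, Heinlein and Joos,
and it confirms their conjectured bound $k\ell$ whenever $\ell$ is large
compared with~$k$. We also halve their bound for even $A$-paths.
\end{abstract}

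\section{Introduction}

If only few long paths can be packed into a graph, how many vertices does it
take to destroy them all? For ordinary paths of length at least~$\ell$ the
answer is easy. Every such path contains one of length exactly~$\ell$, so we may
delete these greedily and pay about $\ell$ vertices for each.

The question becomes harder once the paths have to begin and end in a prescribed
vertex set~$A$. An \emph{$A$-path} is a path with two distinct endvertices
in~$A$ and no other vertex in~$A$. Such a path cannot simply be shortened, and
so the greedy argument fails. Without a condition on the length, the answer is
classical. (Throughout, disjoint means vertex-disjoint.)

\begin{theorem}[Gallai~\cite{Gal61}]
If a graph does not contain $k$ disjoint $A$-paths, then some set of at most
$2k-2$ vertices meets all its $A$-paths.
\end{theorem}

Fix a positive integer $\ell$, and call a path \emph{long} if it has at least
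$\ell$ edges. A vertex set that meets all long $A$-paths is a \emph{hitting set}
for them. Bruhn, Heinlein and Joos showed that long $A$-paths have the
Erd\H os-P\'osa property.

\begin{theorem}[Bruhn, Heinlein and Joos~\cite{BHJ18}]\label{bhjthm}
If a graph does not contain $k$ disjoint long $A$-paths, then its long $A$-paths
have a hitting set of size at most $4k\ell$.
\end{theorem}

They also gave graphs in which $(\ell-1)(k-1)$ vertices are needed, and they
conjectured that $k\ell$ vertices always suffice. Our main result determines the
size of the hitting set up to a lower order term.

\begin{theorem}\label{mainthm}
Let $k$ and $\ell$ be positive integers, let $G$ be a graph and let
$A\subseteq V(G)$. Then $G$ contains $k$ disjoint long $A$-paths, or a set of at
most
\[
(\ell+20\ell^{2/3})(k-1)
\]
vertices that meets every long $A$-path.
\end{theorem}

For small $\ell$ a much simpler argument gives a better bound.

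\begin{theorem}\label{smallthm}
Theorem~\ref{mainthm} also holds with the bound
$\max\{\tfrac32\ell,\,\ell+2\}\cdot(k-1)$.
\end{theorem}

Together, the two theorems settle part of the conjecture. Indeed, we have
$20\ell^{2/3}(k-1)\le\ell$ if $\ell\ge 8000(k-1)^3$, and $\frac32(k-1)\le k$ if
$k\le3$.

\begin{corollary}\label{conjcor}
Let $\ell\ge 8000(k-1)^3$, or let $k\le 3$ and $\ell\ge4$. Then the long
$A$-paths of a graph without $k$ disjoint long $A$-paths have a hitting set of
size at most~$k\ell$.
\end{corollary}

The simpler argument applies to $A$-paths of even length as well. For these, the
bound in~\cite{BHJ18} is $10k$ and the conjectured bound is $3k-3$.

\begin{theorem}\label{eventhm}
If a graph does not contain $k$ disjoint even $A$-paths, then some set of at
most $5(k-1)$ vertices meets all its even $A$-paths.
\end{theorem}

We do not prove either conjecture in full; see Section~\ref{opensec}.

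\medskip
Theorem~\ref{bhjthm} has been carried over to other settings, among them
edge-disjoint paths (Heinlein and Ulmer~\cite{HU19}) and induced packings
(Hickingbotham and Joret~\cite{HJ25}). We are not aware of an earlier
improvement of its bound. The closest sharp result is due to Dujmovi\'c, Joret,
Micek and Morin~\cite{DJMM24}, who obtained the optimal bound $t(k-1)$ for
minors of a tree on $t$ vertices. There, no vertices are prescribed. For long
cycles, Birmel\'e, Bondy and Reed~\cite{BBR07} conjectured that $\ell$ vertices
suffice if $k=2$, and Ma and Zu~\cite{MZ21} proved the bound
$\frac32\ell+\frac72$. Like their proof, our proof of Theorem~\ref{smallthm}
starts from shortest long objects and applies Menger's theorem.

For Theorem~\ref{mainthm} we follow the plan of~\cite{BHJ18} and work with a
\emph{frame}, a simple subgraph that yields either one more path or a hitting
set. Our frames consist of spiders. We grow them by the method of Diestel's
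proof~\cite{Die95} of the path-width theorem, on which~\cite{DJMM24} rests as
well; for uses of such arguments with prescribed vertices
see~\cite{HLMR24,MSW17}. The idea of building a long path by zigzagging through
many disjoint connections is known from work on longest paths, see for instance
Norin, Steiner, Thomass\'e and Wollan~\cite{NSTW25}.

We prove Theorems~\ref{smallthm} and~\ref{eventhm} in Section~\ref{teethsec}. In
Section~\ref{linksec} we reduce Theorem~\ref{mainthm} to a statement about
linkages, which we then prove in Sections~\ref{spidersec} and~\ref{growsec}. All
graphs are finite. An \emph{$X$--$Y$-path} meets $X$ precisely in its first
vertex and $Y$ precisely in its last vertex; it may consist of a single vertex.

\section{Attaching teeth}\label{teethsec}

Let $\mathcal F$ be a class of $A$-paths in $G$, and let $\mathcal P$ be a
maximal set of disjoint paths from~$\mathcal F$. Denote by $E$ the set of
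endvertices and by $I$ the set of interior vertices of the paths
in~$\mathcal P$. Fix a largest set of disjoint $(A\sm E)$--$I$-paths in $G-E$,
and call these paths \emph{teeth}. For $P\in\mathcal P$, let $d(P)$ be the
number of teeth that end in~$P$.

\begin{lemma}\label{teethlem}
Some set of $\sum_{P\in\mathcal P}(d(P)+2)$ vertices meets every path
in~$\mathcal F$.
\end{lemma}
\begin{proof}
By Menger's theorem, there is a set $W$ of $\sum_P d(P)$ vertices that separates
$A\sm E$ from $I$ in $G-E$. A path from $\mathcal F$ that avoids $E$ starts in
$A\sm E$, and it meets $I$ because $\mathcal P$ is maximal. Hence it meets~$W$.
Thus $E\cup W$ is as desired.
\end{proof}

It remains to bound the number of teeth on a single path.

\begin{proof}[Proof of Theorem~\ref{eventhm}]
Let $\mathcal P$ be a largest set of disjoint even $A$-paths. Suppose that some
$P\in\mathcal P$ has four teeth. Delete an edge of $P$ between the second and
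the third of them. Then $P$ and the four teeth fall into two disjoint trees,
each with three leaves in $A$ and no other vertex in~$A$. In each tree two of
the leaves lie in the same bipartition class, and so are joined by an even
$A$-path. Replacing $P$ by these two paths contradicts the choice
of~$\mathcal P$. Thus $d(P)\le3$, and we finish with Lemma~\ref{teethlem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smallthm}]
Let $\mathcal P$ be a largest set of disjoint long $A$-paths, and among these
one of smallest total length. Consider $P=v_0\ldots v_m$ in~$\mathcal P$. A
tooth of length $t\ge1$ that ends in $v_i$ forms an $A$-path of length $i+t$
with $v_0Pv_i$, and one of length $m-i+t$ with $v_iPv_m$. Call the tooth
\emph{left} if the first of these paths is long, and \emph{right} if the second
is long. Both paths avoid the other members of~$\mathcal P$. So if one of them
is long, then its length is at least~$m$.

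No left tooth ends in $v_i$ while a right tooth ends in some $v_j$ with $j>i$,
as otherwise we could replace $P$ by two long $A$-paths. In particular, at most
one tooth is both left and right.

A tooth that is right but not left satisfies $m-i+t\ge m$ and $i+t\le\ell-1$,
and hence $1\le i\le(\ell-1)/2$. There are thus at most $(\ell-1)/2$ such teeth.
By symmetry, at most $(\ell-1)/2$ teeth are left but not right. Finally, a tooth
that is neither left nor right satisfies $m-\ell+2\le i\le\ell-2$. Altogether,
\[
d(P)\le \ell+\max\{0,\,2\ell-m-3\}.
\]
If $m\ge2\ell-3$, then $d(P)+2\le\ell+2$. Otherwise we add the inequalities
$d(P)\le3\ell-m-3$ and $d(P)\le m-1$, and obtain $d(P)+2\le\frac32\ell$. Now
apply Lemma~\ref{teethlem}.
\end{proof}

\section{Links}\label{linksec}

The first $\ell$ vertices of a long $A$-path already guarantee its length. The
remainder only has to lead back to~$A$, and any route will do. We will pay in
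full for the first $\ell$ vertices, and show that the way back costs only
$O(\ell^{2/3})$.

A \emph{link} from a vertex $z$ is a $\{z\}$--$A$-path. For a vertex set $Z$, a
\emph{$Z$-linkage} is a set of disjoint links, one from each vertex of~$Z$.

\begin{theorem}\label{linkthm}
Let $\ell$ and $N$ be positive integers, and put
$\theta=240(N+3)^2+\lceil\ell/N\rceil$. Let $G$ be a graph, let
$A,Z\subseteq V(G)$, and assume that $G$ contains a $Z$-linkage. Then some long
$A$-path is disjoint from some $Z$-linkage, or some set of at most $\theta|Z|$
vertices meets every long $A$-path.
\end{theorem}

Let us first see how this implies the main result.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Put $x=\ell^{1/3}$. If $x\le40$, then $\max\{\ell/2,2\}\le20x^2$, and we are
done by Theorem~\ref{smallthm}. So let $x>40$, and set $N=\lceil x/10\rceil$.
Then $N+3\le x/10+4\le x/5$, and therefore
\[
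\theta\le \tfrac{240}{25}x^2+10x^2+1\le20\ell^{2/3}.
\]

Let $P_1,\ldots,P_n$ be a largest set of disjoint long $A$-paths. We may assume
that $n\le k-1$. Let $C$ consist of the first $\ell$ vertices of each $P_i$, let
$z_i$ be the next vertex of $P_i$, and put $Z=\{z_1,\ldots,z_n\}$. The final
segments of the $P_i$ form a $Z$-linkage in $G-C$. Moreover, every $Z$-linkage
in $G-C$ extends the initial segments of the $P_i$ to $n$ disjoint long
$A$-paths. By the choice of $n$, no long $A$-path in $G-C$ is thus disjoint from
such a linkage. Theorem~\ref{linkthm} now yields a hitting set of size at most
$\theta n$ in $G-C$. Together with $C$, it is a hitting set in $G$ of size at
most $(\ell+\theta)n$.
\end{proof}

For the next two sections we fix $\ell$ and $N$, and we put
\[
h=\lceil\ell/N\rceil\qquad\text{and}\qquad r=48(N+3)^2,
\]
so that $\theta=5r+h$.

\section{Spiders}\label{spidersec}

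In this section we treat the case in which each vertex of $Z$ has many ways to
reach~$A$.

A \emph{spider} is a tree that consists of a vertex, its \emph{centre}, and of
three disjoint paths on $r$ vertices each, its \emph{legs}. The centre is
adjacent to one endvertex of each leg. A \emph{frame} consists of disjoint
spiders in $G-A$ together with a link from every vertex of every leg. We again
call these links \emph{teeth}. We require that the teeth are pairwise disjoint
and meet the spiders only in their first vertices. A leg together with its $r$
teeth is a \emph{brush}; see Figure~\ref{framefig}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[vx/.style={thick,circle,inner sep=0pt,minimum size=2mm,fill=white,draw=black}]
\node[vx,label=above:{centre}] (c) at (3,1.1){};
\foreach \b in {0,1,2}{
  \draw[very thick] (3*\b,0) -- (3*\b+1.8,0);
  \draw[very thick] (c) -- (3*\b,0);
  \foreach \i in {0,1,2,3}{
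    \draw[thick] (3*\b+0.6*\i,0) -- (3*\b+0.6*\i,-2);
    \node[vx] at (3*\b+0.6*\i,0){};
    \node[vx,fill=black!50] at (3*\b+0.6*\i,-2){};
  }
}
\draw[dashed] (-0.4,-0.8) -- (8.2,-0.8) node[right]{depth $h$};
\draw[line width=2pt,black!50] (1.8,-1.4) to[out=0,in=180] (3,-0.4);
\node at (8.5,-2){$A$};
\end{tikzpicture}
\caption{A spider with its three brushes, and a rung in grey}\label{framefig}
\end{figure}

An $A$-path is \emph{harmless} if it avoids all centres and if, for every
spider, it avoids one of the legs together with at least one tooth of that leg.
A harmless path is therefore disjoint from some linkage of the centres.

The \emph{depth} of a vertex on a tooth is its distance from the leg, measured
along the tooth. A \emph{rung} of a tooth $L$ is a path that
\begin{itemize}
\item avoids $A$ and all spiders;
\item starts in a vertex of $L$ of depth at least~$h$; and
\item ends in a different tooth, and has no interior vertex on any tooth.
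\end{itemize}
A tooth with few disjoint rungs can be cut off cheaply. If, on the other hand,
all teeth have many rungs, then we will string together the upper parts of $N$
teeth to form a harmless long $A$-path. For this we need two lemmas. The first
is taken from~\cite{BHJ18}.

\begin{lemma}[Bruhn, Heinlein and Joos~\cite{BHJ18}]\label{leaflem}
In a tree of maximum degree at most~$3$ with $p\geq2$ leaves, there are
$\lfloor p/2\rfloor$ disjoint paths that each join two leaves.
\end{lemma}

An \emph{ear} of a path $R$ is a path of length at least~$2$ that meets $R$
precisely in its two endvertices.

\begin{lemma}\label{earlem}
Let $q\ge2$, and let $R$ be a path with $4q^2$ disjoint ears. Then the union of
$R$ and these ears contains a path that contains $q$ of the ears.
\end{lemma}
\begin{proof}
Order the vertices along $R$, and write $a_i<b_i$ for the endvertices of an
ear~$E_i$. Given ears $E_1,\ldots,E_s$, their \emph{zigzag} runs through $E_1$
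from $a_1$ to $b_1$, along $R$ to $b_2$, through $E_2$ to $a_2$, along $R$ to
$a_3$, and so on, until it has traversed~$E_s$.

If there are $q$ nested ears, that is, ears with
$a_1<\dots<a_q<b_q<\dots<b_1$, then their zigzag is the desired path. Otherwise,
nesting is a partial order without a chain of $q$ elements, and so the ears
split into at most $q-1$ antichains. One of these has $m\ge4q$ elements. We
number them so that $a_1<\dots<a_m$, and then also $b_1<\dots<b_m$.

Split these ears into blocks as follows. The first block consists of all ears
that start before the first ear ends. We remove this block and repeat. Within a
block, all the $a_i$ precede all the~$b_i$. Moreover, each ear of the $j$th
block ends before the first ear of the $(j+1)$st block ends, and hence before
any ear of the $(j+2)$nd block starts.

Keep either the odd-numbered or the even-numbered blocks, whichever contain more
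ears, and discard one ear from every block of even size. At least $m/4\ge q$
ears remain. As each remaining block has odd size, its zigzag is a path from its
first $a_i$ to its last $b_i$, and this path meets $R$ only between these two
vertices. We join the zigzags along~$R$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{runglem}
If every tooth of a non-empty frame has $2r$ disjoint rungs, then there is a
harmless long $A$-path.
\end{lemma}
\begin{proof}
We first try to walk from spider to spider. If we get stuck, we find many ears
on the leg where this happens.

\medskip\noindent\emph{Step 1: routes.}
A path \emph{visits} a spider if it meets one of its brushes. We define
\emph{routes} recursively. A route of order~$1$ is a tooth, traversed from $A$
to its leg. Let $Y$ be a route of order $j$ that ends in a vertex $y$ of a
leg~$R$. Let $L$ be a tooth of $R$ that does not start in~$y$. Assume that some
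rung of $L$ is disjoint from $Y$ and ends in a tooth $L'$ of a spider that $Y$
does not visit. Then we extend $Y$ along $R$ to $L$, down $L$ to the rung,
through the rung, and up $L'$ to its leg. The result is a route of order $j+1$.

A route of order $j$ is a path of length at least $(j-1)h$ that consists of
$j-1$ rungs and of parts of $j$ brushes, which belong to different spiders. In
its last brush it uses only a part of a single tooth. Continuing along the last
leg and down another tooth thus turns it into a harmless $A$-path. If $j>N$,
this path is long and we are done.

We may therefore choose a route $Y$ of maximum order, and this order is at
most~$N$. Let $B$ be the last brush of $Y$, and let $R$ be its leg. Denote the
teeth of $B$ by $L_0,\ldots,L_{r-1}$, where $L_0$ is the one that $Y$ uses, and
let $x_i$ be the vertex of $L_i$ in~$R$. Since $Y$ cannot be extended,
\begin{equation}\label{stuck}
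\begin{minipage}[c]{0.82\textwidth}\em
for $i\ge1$, every rung of $L_i$ contains an interior vertex of a rung in $Y$,
or it ends in a tooth of a spider that $Y$ visits.
\end{minipage}
\end{equation}

\medskip\noindent\emph{Step 2: carriers.}
We construct paths $S_1,\ldots,S_{r-1}$ one after the other. As $L_i$ has $2r$
disjoint rungs, one of them avoids all endvertices of $S_1,\ldots,S_{i-1}$. We
follow this rung from its first vertex $u_i\in V(L_i)$. We stop as soon as we
reach an interior vertex of one of $S_1,\ldots,S_{i-1}$, an interior vertex of a
rung in $Y$, or the end of the rung. Let $w_i$ be the vertex where we stop, and
let $S_i$ be the segment from $u_i$ to~$w_i$.

All the vertices $u_i$ and $w_i$ are distinct. The interiors of the $S_i$ are
disjoint from each other, from the frame and from the rungs in~$Y$. The
following trees, which we call \emph{carriers}, are therefore pairwise disjoint:
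\begin{enumerate}[(a)]
\item the non-empty interiors of the rungs in $Y$;
\item the trees $B'-A$, where $B'\ne B$ is a brush of a spider that $Y$ visits;
and
\item the trees $C_0=L_0-A$ and $C_i=(L_i-A)\cup(S_i-w_i)$ for
$1\le i\le r-1$.
\end{enumerate}
All carriers have maximum degree at most~$3$, and they avoid $A$ and the
centres. Only those of type~(c) meet $R$, namely in the vertices~$x_i$. By
\eqref{stuck}, each $w_i$ lies in a carrier other than~$C_i$. It has degree at
most~$2$ there, since it does not lie in a leg and is none of the~$u_j$.

Consider the digraph on $\{1,\ldots,r-1\}$ with an arc from $i$ to $j$ whenever
$w_i\in V(C_j)$. All outdegrees are at most~$1$, so the underlying graph is
$3$-colourable and has an independent set $I_0$ of size at least $(r-1)/3$.

Every spider that $Y$ visits has at least two brushes other than~$B$. Among
these we choose one that contains the fewest $w_i$ with $i\in I_0$, and call it
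\emph{spared}. Let $I$ be the set of those $i\in I_0$ for which $w_i$ does not
lie in a spared brush. Then
\[
|I|\ge |I_0|/2\ge (r-1)/6 .
\]
Call a carrier \emph{active} if it contains some $w_i$ with $i\in I$. No $C_i$
with $i\in I$ is active, and at most $3N$ carriers of types (a) and (b) are
active.

\medskip\noindent\emph{Step 3: ears.}
For $i\in I$, let $D_i$ be the path $x_iL_iu_iS_iw_i$. Its length is greater
than~$h$. We call the segment of $L_i$ from $u_i$ to $A$ the \emph{tail}
of~$D_i$.

Let $C$ be an active carrier, and let $d$ be the number of $i\in I$ with
$w_i\in V(C)$. Adding the corresponding $d$ paths $D_i$ to $C$ results in a tree
$T_C$ of maximum degree at most~$3$. Every vertex of $T_C$ in $R$ is a leaf
of~$T_C$. There are $d+1$ such vertices if $C$ is of type~(c), and $d$
otherwise. We apply Lemma~\ref{leaflem} to the smallest subtree that contains
them, provided there are at least two. This yields at least $d/2$ disjoint ears
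of $R$ in $T_C$ if $C$ is of type~(c), and at least $(d-1)/2$ otherwise.

As $D_i-w_i\subseteq C_i$, and as $C_i$ is not active for $i\in I$, the trees
$T_C$ are pairwise disjoint. In total we find at least
\[
\frac{|I|-3N}{2}\ge\frac{8(N+3)^2-1-3N}{2}\ge 4(N+2)^2
\]
disjoint ears of~$R$. Each of them has an endvertex $x_i$ with $i\in I$, and
then contains all of~$D_i$. We pick one such $i$ for every ear, and assign the
tail of $D_i$ to the ear. The tails are pairwise disjoint, and each meets the
union of $R$ and all the ears only in its first vertex~$u_i$.

By Lemma~\ref{earlem}, some path $Q$ in this union contains $N+2$ of the ears.
Take the first and the last of these along $Q$, and join their two tails by the
segment of $Q$ between them. This gives an $A$-path. It still contains $N$ ears
completely, so its length is at least $Nh\ge\ell$. It avoids the centres, the
spared brushes, and all brushes of the spiders that $Y$ does not visit. It is
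thus harmless.
\end{proof}

Now we can show that a frame decides the outcome.

\begin{lemma}\label{framelem}
Let $G$ contain a frame with $n$ spiders. Then there is a harmless long
$A$-path, or some set of at most $(h+2r-1)n$ vertices meets every long $A$-path
that avoids the spiders.
\end{lemma}
\begin{proof}
Assume that there is no harmless long $A$-path. We use induction on~$n$. If
$n=0$, then there is no long $A$-path at all. So let $n\ge1$. By
Lemma~\ref{runglem}, some tooth $L$ does not have $2r$ disjoint rungs.

Let $G'$ arise from $G$ by deleting $A$, the spiders, and the vertices of $L$ of
depth less than~$h$. The rungs of $L$ are precisely the $X$--$X'$-paths in $G'$,
where $X$ is what remains of $L$ and $X'$ is what remains of the other teeth. By
Menger's theorem, some set of at most $2r-1$ vertices meets all of them. We add
to this set the vertices of $L$ of depths $1,\ldots,h-1$, as far as they exist,
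and the vertex of $L$ in~$A$. The resulting set $W$ has size at most $h+2r-1$.

Let $Q$ be a long $A$-path that avoids $W$ and the spiders, and suppose that $Q$
meets~$L$. Then the interior of $Q$ is a path in $G'$ that meets~$X$. It
contains no rung of $L$, and so it meets no other tooth. Allowing for its two
endvertices, $Q$ thus meets at most three teeth. But then $Q$ is harmless, a
contradiction. Hence every long $A$-path that avoids $W$ and the spiders also
avoids~$L$.

Delete from $G$ the tooth $L$ and the spider to which it belongs. The other
$n-1$ spiders and their teeth form a frame in the remaining graph. A long
$A$-path in that graph that is harmless for the smaller frame would also be
harmless for the original one, so there is none. Induction yields a set of at
most $(h+2r-1)(n-1)$ vertices, to which we add~$W$.
\end{proof}

\section{Growing the frame}\label{growsec}

It remains to find the spiders. They need not exist as subgraphs, but we can
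grow them as minors, starting from~$Z$. A spider stops growing prematurely only
if it reaches $A$, and in that case it already contains a link.

Fix a spider $\Sigma$, and list its $3r+1$ vertices so that the centre comes
first and every initial segment of the list induces a tree. Let $\Sigma_j$ be
the tree on the first $j$ vertices. A \emph{separation} of $G$ is a pair
$(U,U')$ of vertex sets with union $V(G)$ such that no edge joins $U\sm U'$ to
$U'\sm U$.

\begin{lemma}\label{growlem}
Let $G$ contain a $Z$-linkage. Then there are a separation $(U,U')$ of $G$ with
$A\subseteq U'$, a partition $(X_z)_{z\in Z}$ of $X=U\cap U'$, and disjoint
connected sets $M_x\subseteq U$ with $M_x\cap X=\{x\}$ for $x\in X$, such that
\begin{enumerate}[\rm(i)]
\item $G[U']$ contains an $X$-linkage;
\item for each $z\in Z$, the sets $M_x$ with $x\in X_z$ are the branch sets of a
$\Sigma_{|X_z|}$-minor, and $z$ lies in the branch set of the centre; and
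\item for each $z\in Z$, the set $X_z$ meets $A$ or has $3r+1$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Everything except for~(iii) holds for $U=Z$, $U'=V(G)$ and $X_z=M_z=\{z\}$.
Among all choices that satisfy everything except possibly~(iii), take one with
$|U|$ maximum. Fix a linkage $\mathcal L$ as in~(i).

Suppose that (iii) fails for some~$z$, and put $j=|X_z|$. The $(j+1)$st vertex
of $\Sigma$ has a neighbour in~$\Sigma_j$; let $M_x$ be the branch set of this
neighbour. Since $x\notin A$, the link from $x$ in $\mathcal L$ has a second
vertex $y$, and $y\in U'\sm U$.

If $G[U']$ contains an $(X\cup\{y\})$-linkage, we add $y$ to $U$ and to $X_z$,
and put $M_y=\{y\}$. This contradicts the choice of~$U$.

Otherwise, Menger's theorem yields a separation $(T,T')$ of $G[U']$ with
$X\cup\{y\}\subseteq T$, $A\subseteq T'$ and $|T\cap T'|\le|X|$. Then
$X^*=T\cap T'$ consists of exactly one vertex from each link in~$\mathcal L$.
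Each link runs in $T$ up to this vertex, and in $T'$ from there on. The pair
$(U\cup T,T')$ is a separation of $G$ whose two sides intersect in~$X^*$. We
extend every branch set along its link up to $X^*$, and replace every vertex of
$X$ by the corresponding vertex of~$X^*$. This preserves (ii), and the final
segments of the links show~(i). As $y\in T\sm U$, we again contradict the choice
of~$U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linkthm}]
Apply Lemma~\ref{growlem}, and note that $|X|\le(3r+1)|Z|$. Let $Z_0$ be the set
of those $z\in Z$ for which $X_z$ meets $A$, and put $Z_1=Z\sm Z_0$. For each
$z\in Z_0$ we choose a link from $z$ inside the connected set
$\bigcup_{x\in X_z}M_x$. For $z\in Z_1$ and $x\in X_z$, the set $M_x$ avoids
$A$, because $U\cap A\subseteq X$.

Form a graph $H$ from $G[U']$ as follows. For every $z\in Z_0$, delete~$X_z$.
For every $z\in Z_1$, add the edges that turn $X_z$ into a copy of $\Sigma$, as
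prescribed by~(ii). These spiders, together with the links from their legs
provided by~(i), form a frame in~$H$. We apply Lemma~\ref{framelem} to it.

Assume first that $H$ contains a harmless long $A$-path~$Q$. Choose a linkage of
the centres in $H$ that is disjoint from~$Q$. Each added edge $xx'$ corresponds
to an edge of $G$ between $M_x$ and~$M_{x'}$. We can thus turn $Q$ and the links
into disjoint paths in $G$, by replacing each of their vertices $x\in X$ with a
suitable path in~$M_x$. In doing so, we let the link from the centre of $X_z$
start in~$z$. No path gets shorter, no path gains a vertex of $A$, and all paths
avoid the links chosen for~$Z_0$. We have found a long $A$-path in $G$ that is
disjoint from a $Z$-linkage.

In the other case, a set $W$ of at most $(h+2r-1)|Z|$ vertices meets every long
$A$-path in $H$ that avoids the spiders. An $A$-path in $G$ that avoids $X$
starts in $U'\sm U$ and never leaves this set. It is therefore a path in $H$
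that avoids the spiders. Consequently, $X\cup W$ meets every long $A$-path
in~$G$, and
\[
|X\cup W|\le(3r+1)|Z|+(h+2r-1)|Z|=\theta|Z|.\qedhere
\]
\end{proof}

\section{The remaining gap}\label{opensec}

How close to the truth is Theorem~\ref{mainthm}? We recall the example
from~\cite{BHJ18}. For $\ell\ge3$, take $k-1$ disjoint copies of $K_{2\ell-3}$,
and attach a pendant vertex of $A$ to each of their vertices. A long $A$-path
uses at least $\ell-1$ vertices of one of the cliques, so there are no $k$
disjoint ones. A hitting set needs $\ell-1$ vertices in each component. If
$f(k,\ell)$ denotes the smallest bound with which Theorem~\ref{mainthm} holds,
then for all $k\ge2$ and $\ell\ge3$ we thus have
\[
\ell-1\;\le\;\frac{f(k,\ell)}{k-1}\;\le\;\ell+20\ell^{2/3}.
\]
The conjecture that $f(k,\ell)\le k\ell$ for all $k$ and all $\ell\geq2$ remains
open in general, and so does the conjectured bound $3k-3$ for even $A$-paths.

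We have not optimised the constant~$20$. The exponent $2/3$ arises from
balancing $h\approx\ell/N$ against the order of $N^2$ teeth that we spend on
finding a path through $N$ ears. We do not know whether any dependence on $\ell$
is necessary in Theorem~\ref{linkthm}.

\begin{problem}
Does Theorem~\ref{linkthm} hold with an absolute constant in place of~$\theta$?
\end{problem}

By the argument in Section~\ref{linksec}, a positive answer would imply that
$f(k,\ell)=(\ell+O(1))(k-1)$.

\end{document}
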